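\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\TC}{\mathcal{T}C}

\title[KMS states for reducible higher-rank graphs]{A short proof of the decomposition of KMS states for reducible higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Huef, Kang and Raeburn described the critical KMS states on the Toeplitz algebra of a finite higher-rank graph in which one hereditary component dominates the others. Each is a convex combination of a distinguished state and a state lifted from the graph with that component removed. We give a short, self-contained proof. One semigroup of positive maps on the Toeplitz algebra both produces the distinguished state and splits it off from an arbitrary KMS state. Apart from basic facts about the algebra, we use only the Perron--Frobenius and Markov--Kakutani theorems.
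\end{abstract}

\maketitle

\section{Introduction}

Perron--Frobenius theory has governed the study of KMS states on graph algebras since the work of Enomoto, Fujii and Watatani \cite{EFW}. For the Toeplitz algebras of finite directed graphs, the KMS states were computed by an Huef, Laca, Raeburn and Sims \cite{aHLRS1,aHLRS4}, following Exel and Laca \cite{EL}. For higher-rank graphs, the states at large inverse temperatures were found in \cite{aHLRS2}, and an Huef, Kang and Raeburn \cite{aHKR} then studied reducible graphs at the critical inverse temperature.

The main theorem of \cite{aHKR} concerns a finite $k$-graph $\Lambda$ with a hereditary strongly connected component $D$ whose spectral radii exceed those of all the other components. The Perron--Frobenius eigenvector of $D$ extends to a common eigenvector of the vertex matrices of $\Lambda$, and this gives a KMS$_1$ state $\psi$ for the preferred dynamics on $\TC^*(\Lambda)$. The theorem says that, if the logarithms of the spectral radii are rationally independent, then every KMS$_1$ state $\theta$ is a convex combination of $\psi$ and a state lifted from $\TC^*(\Lambda\backslash D)$ \cite[Theorem~6.5]{aHKR}.

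The original proof works with the vector $(\theta(q_v))$ of values on the vertex projections. It bounds this vector below by summing over paths which leave $D$ quickly, and checks a $k$-fold subinvariance relation for the remainder. It then rebuilds a state from that remainder using the classification in \cite[Theorem~6.1]{aHLRS2}, which has to be extended to graphs with sources. The state $\psi$ comes from the same classification by a limit in the inverse temperature. Fletcher, an Huef and Raeburn adapted this argument to other dynamics \cite[\S5]{FaHR}. The theorem can also be extracted from later and much more general classifications. Christensen splits the vector into $2^k$ pieces and realises each by a measure on a path space \cite[Propositions~3.2 and~4.3]{Ch}. Kakariadis decomposes KMS states for product systems into $2^k$ parts and parametrises these by traces \cite[Theorems~A and~B]{K}; see also \cite{ALN}.

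Our proof needs no classification, because the second state is found by subtraction and never has to be constructed. We use the maps
\[
\Phi_n(c)=e^{-r\cdot n}\sum_{\lambda\in\Lambda^n}t_\lambda^*ct_\lambda\qquad(n\in\N^k).
\]
A common fixed point of these maps among the states is automatically KMS, and this gives $\psi$. For an arbitrary KMS$_1$ state $\theta$, the functionals $\theta\circ\Phi_n$ decrease to a fixed point, which must be a multiple $a\psi$. So $\theta-a\psi$ is positive. It vanishes on the vertices of $D$, and hence comes from the quotient.

The ingredients have precedents, and our contribution is the short route through them. Splitting off a decreasing limit is the Riesz decomposition of potential theory. It was applied to traces on the coefficient algebra of a Hilbert bimodule by Laca and Neshveyev \cite[\S2]{LN}, following \cite{EL}, and to vertex vectors in \cite{Ch}. The fixed-point equation for the $\Phi_n$ is Kakariadis's characterisation of the KMS states of infinite type \cite[Theorem~C]{K}, which is the closest earlier result to our Proposition~\ref{transfer}. Pinzari, Watatani and Yonetani \cite{PWY} had earlier obtained KMS states from positive eigenvectors of a transfer operator. We prove what we need of these ideas directly.

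\subsection*{Contents} In \S\ref{secback} we fix notation and recall two standard facts about KMS states, and in \S\ref{sectransfer} we study the maps $\Phi_n$. In \S\ref{seccrit} we prove a subinvariance lemma, and note that it also yields the other principal result of \cite{aHKR}, on critical components. The main theorem is Theorem~\ref{main}.

\section{Background}\label{secback}

\subsection{Higher-rank graphs} We use the notation of \cite{aHKR} for a $k$-graph $(\Lambda,d)$ \cite{KP}. Thus $v\Lambda^nw$ is the set of paths of degree $n$ with range $v$ and source $w$. Our graphs are finite, meaning that every $\Lambda^n$ is finite, and may have sources and sinks. The vertex matrices $A_i(v,w)=|v\Lambda^{e_i}w|$ commute, and $A^n:=\prod_iA_i^{n_i}$ has entries $|v\Lambda^nw|$. For $S\subset\Lambda^0$ we write $A_{S,i}$ for the $S\times S$ submatrix of $A_i$.

Write $v\leq w$ when $v\Lambda w\neq\emptyset$. A set $H\subset\Lambda^0$ is \emph{hereditary} if $v\in H$ and $v\leq w$ imply $w\in H$. The \emph{strongly connected components} are the equivalence classes of the preorder $\leq$, and $\Cc$ is the set of those which are nontrivial, that is, which contain a cycle. Listing the components compatibly with $\leq$ makes each $A_i$ block upper triangular, with zero diagonal blocks for the trivial components. So for any union $S$ of components, the spectral radius satisfies
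\begin{equation}\label{radius}
\rho(A_{S,i})=\max\big(\{0\}\cup\{\rho(A_{C,i}):C\in\Cc,\ C\subset S\}\big).
\end{equation}
We use the Perron--Frobenius theorem in the following form \cite[Theorem~1.5]{Sen}: an irreducible nonnegative matrix has strictly positive left and right eigenvectors for its spectral radius, and the corresponding eigenspaces are one-dimensional.

\subsection{Toeplitz algebras} The Toeplitz algebra $\TC^*(\Lambda)$ \cite{RS} is the universal $C^*$-algebra generated by elements $\{t_\lambda:\lambda\in\Lambda\}$ such that
\begin{itemize}
\item[(T1)] the $q_v:=t_v$ for $v\in\Lambda^0$ are mutually orthogonal projections;
\item[(T2)] $t_\mu t_\nu=t_{\mu\nu}$ whenever $\mu\nu$ is defined;
\item[(T3)] $t_\mu^*t_\nu=\sum t_\eta t_\zeta^*$, summed over all $(\eta,\zeta)$ with $\mu\eta=\nu\zeta\in\Lambda^{d(\mu)\vee d(\nu)}$.
\end{itemize}
The $q_v$ are nonzero (they act nontrivially on $\ell^2(\Lambda)$) and have sum $1$, and the $t_\mu t_\nu^*$ span a dense subalgebra. A special case of (T3) is
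\begin{equation}\label{orth}
t_\mu^*t_\nu=\delta_{\mu,\nu}q_{s(\mu)}\quad\text{when $d(\mu)=d(\nu)$,}
\end{equation}
so each $P_n:=\sum_{\lambda\in\Lambda^n}t_\lambda t_\lambda^*$ is a projection.

For hereditary $H$, the set $\Lambda\backslash H:=\{\lambda:s(\lambda)\notin H\}$ is a $k$-graph. Let $I_H$ be the ideal generated by $\{q_v:v\in H\}$. Dividing by $I_H$ sets $t_\lambda=0$ for $s(\lambda)\in H$, and this turns the relations for $\Lambda$ into those for $\Lambda\backslash H$. So there is a quotient map $q_H:\TC^*(\Lambda)\to\TC^*(\Lambda\backslash H)$ with kernel $I_H$.

\subsection{KMS states} Each $r\in\R^k$ gives a dynamics $\alpha^r$ with $\alpha^r_t(t_\lambda)=e^{itr\cdot d(\lambda)}t_\lambda$, and we use the same name for the induced dynamics on $\TC^*(\Lambda\backslash H)$. The \emph{preferred dynamics} for $\Lambda$ has $r_i=\ln\rho(A_i)$. It is defined when every $\rho(A_i)>0$, and in particular when $\Lambda$ has no sources.

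We call $\theta$ a \emph{KMS functional} if it is a positive linear functional on $\TC^*(\Lambda)$ and
\begin{equation}\label{KMS}
\theta(t_\mu t_\nu^*c)=e^{-r\cdot(d(\mu)-d(\nu))}\theta(ct_\mu t_\nu^*)\quad\text{for $\mu,\nu\in\Lambda$ and $c\in\TC^*(\Lambda)$.}
\end{equation}
The KMS$_1$ states of $(\TC^*(\Lambda),\alpha^r)$ are the KMS functionals with $\theta(1)=1$. For positive $\theta$, condition \eqref{KMS} is equivalent to its special case
\begin{equation}\label{KMSgen}
\theta(t_\lambda c)=e^{-r\cdot d(\lambda)}\theta(ct_\lambda)\quad\text{for $\lambda\in\Lambda$ and $c\in\TC^*(\Lambda)$,}
\end{equation}
because taking complex conjugates in \eqref{KMSgen} gives the corresponding identity for $t_\lambda^*$. For any positive functional $\omega$ we write $m^\omega$ for the vector $(\omega(q_v))_{v\in\Lambda^0}$. The next lemma is standard (see \cite[Proposition~3.1]{aHLRS2} and \cite[Lemma~2.2]{aHLRS1}).

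\begin{lem}\label{standard}
Suppose that $\theta$ is a KMS functional.
\begin{enumerate}
\item[(a)] If $r_1,\dots,r_k$ are rationally independent, then $\theta$ is determined by $m^\theta$:
\[
\theta(t_\mu t_\nu^*)=\delta_{\mu,\nu}e^{-r\cdot d(\mu)}m^\theta_{s(\mu)}\quad\text{for $\mu,\nu\in\Lambda$.}
\]
\item[(b)] If $m^\theta$ vanishes on a hereditary set $H$, then $\theta=\phi\circ q_H$ for a KMS functional $\phi$ on $\TC^*(\Lambda\backslash H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Taking $c=1$ in \eqref{KMS} shows that $\theta(t_\mu t_\nu^*)=0$ unless $d(\mu)=d(\nu)$. When the degrees agree, apply \eqref{KMSgen} and \eqref{orth}.

(b) For $v\in H$, the Cauchy--Schwarz inequality gives $\theta(q_vc)=0$ for all $c$, and then \eqref{KMS} gives $\theta(t_\mu t_\nu^*q_vc)=0$. So $\theta$ vanishes on $I_H$, and positivity and \eqref{KMS} pass to the quotient.
\end{proof}

\section{The transfer maps}\label{sectransfer}

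Fix a finite $k$-graph $\Lambda$ and $r\in\R^k$, and write $M_i:=e^{-r_i}A_i$ and $M^n:=e^{-r\cdot n}A^n$. For $n\in\N^k$, define a positive linear map on $\TC^*(\Lambda)$ by
\[
\Phi_n(c)=e^{-r\cdot n}\sum_{\lambda\in\Lambda^n}t_\lambda^*ct_\lambda.
\]
Note that $\Phi_0(c)=\sum_vq_vcq_v$. Unique factorisation of paths gives $\Phi_l\circ\Phi_n=\Phi_{l+n}$. Since $\Phi_n(q_v)=e^{-r\cdot n}\sum_{\lambda\in v\Lambda^n}q_{s(\lambda)}$, every positive functional $\omega$ satisfies
\begin{equation}\label{onvectors}
m^{\omega\circ\Phi_n}=M^nm^\omega.
\end{equation}
We say that a positive functional $\omega$ is \emph{harmonic} if $\omega\circ\Phi_n=\omega$ for all $n\in\N^k$.

\begin{prop}\label{transfer}
Suppose that $\Lambda$ is a finite $k$-graph and $r\in\R^k$.
\begin{enumerate}
\item[(a)] Every harmonic functional is a KMS functional.
\item[(b)] If $h\in[0,\infty)^{\Lambda^0}$ satisfies $M_ih=h$ for all $i$, then there is a harmonic functional $\omega$ with $m^\omega=h$.
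\item[(c)] If $\theta$ is a KMS functional, then $\theta\circ\Phi_n\leq\theta$ for all $n$, and the net $(\theta\circ\Phi_n)_{n\in\N^k}$ converges weak* to a harmonic functional $\theta_\infty\leq\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{orth},
\[
\Phi_{d(\lambda)}(t_\lambda c)=e^{-r\cdot d(\lambda)}q_{s(\lambda)}ct_\lambda=e^{-r\cdot d(\lambda)}\Phi_0(ct_\lambda).
\]
Applying a harmonic functional to both sides gives \eqref{KMSgen}.

(b) The positive functionals $\omega$ with $m^\omega=h$ all have norm $\|h\|_1$, and form a weak* compact convex set. It contains $\sum_vh_v\omega_v$, where $\omega_v$ is any state with $\omega_v(q_v)=1$. By \eqref{onvectors}, the maps $\omega\mapsto\omega\circ\Phi_n$ preserve this set. The Markov--Kakutani theorem says that commuting continuous affine self-maps of a nonempty compact convex subset of a locally convex space have a common fixed point \cite[Theorem~V.10.1]{Con}, and this fixed point is the required functional.

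(c) By \eqref{KMSgen} we have $\theta(\Phi_n(c))=\theta(P_nc)$, and by \eqref{KMS} we have $\theta(P_nc)=\theta(cP_n)$ for all $c$. Thus for $c\geq0$,
\[
\theta(c)-\theta(\Phi_n(c))=\theta\big((1-P_n)c\big)=\theta\big((1-P_n)c(1-P_n)\big)\geq0.
\]
Since $\Phi_n$ is positive, it follows that $\theta\circ\Phi_{l+n}=(\theta\circ\Phi_l)\circ\Phi_n\leq\theta\circ\Phi_n$. So the net decreases, and therefore converges weak* to a positive functional $\theta_\infty\leq\theta$. Finally, $\theta_\infty\circ\Phi_l=\lim_n\theta\circ\Phi_{n+l}=\theta_\infty$.
\end{proof}

\section{Subinvariance and critical components}\label{seccrit}

From now on $\alpha^r$ is the preferred dynamics, so that $M_i=\rho(A_i)^{-1}A_i$. By Proposition~\ref{transfer}(c) and \eqref{onvectors}, every KMS functional $\theta$ satisfies
\begin{equation}\label{subinv}
M_im^\theta\leq m^\theta\quad\text{for $1\leq i\leq k$.}
\end{equation}
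The following lemma is the usual subinvariance argument (compare \cite[Theorem~1.6]{Sen}).

\begin{lem}\label{critical}
Suppose that $C\in\Cc$, that $A_{C,j}$ is irreducible and that $\rho(A_{C,j})=\rho(A_j)$. Let $\theta$ be a KMS functional and $m=m^\theta$. Then $M_{C,j}(m|_C)=m|_C$, and $m_w=0$ for every $w\notin C$ with $C\Lambda^{e_j}w\neq\emptyset$.
\end{lem}

\begin{proof}
Let $u$ be a strictly positive left eigenvector of $M_{C,j}$ with eigenvalue $1$. The vector $m|_C-M_{C,j}(m|_C)$ is nonnegative by \eqref{subinv} and is orthogonal to $u$, so it is $0$. For $v\in C$, the $v$th coordinate of \eqref{subinv} now reads $\sum_{w\notin C}M_j(v,w)m_w\leq0$.
\end{proof}

This gives \cite[Theorem~5.1]{aHKR}, which we record although it is not needed below.

\begin{thm}\label{crit}
Suppose that $\Lambda$ is a finite $k$-graph with preferred dynamics $\alpha^r$, and that $C$ and $j$ are as in Lemma~\ref{critical}. Suppose that $H_j:=\{w:C\Lambda^{\N e_j}w\neq\emptyset\}$ is hereditary, and put $H=H_j\backslash C$. Then every KMS$_1$ state $\theta$ of $(\TC^*(\Lambda),\alpha^r)$ factors through $\TC^*(\Lambda\backslash H)$.
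\end{thm}

\begin{proof}
A vertex lying between two vertices of $C$ belongs to $C$, so $H$ is hereditary. For $w\in H$ there are vertices $v_0\in C$ and $v_1,\dots,v_l=w$ outside $C$ with $M_j(v_{p-1},v_p)>0$ for each $p$. Lemma~\ref{critical} gives $m^\theta_{v_1}=0$, and \eqref{subinv} then gives $m^\theta_{v_2}=\dots=m^\theta_{v_l}=0$ in turn. Now apply Lemma~\ref{standard}(b).
\end{proof}

\section{A dominant hereditary component}\label{secdom}

When $D\in\Cc$ is hereditary, the decomposition $\Lambda^0=(\Lambda^0\backslash D)\cup D$ gives block forms
\begin{equation}\label{block}
A_i=\begin{pmatrix}E_i&B_i\\0&A_{D,i}\end{pmatrix}.
\end{equation}
We first find the common eigenvector. The argument is the one used for irreducible matrices in \cite[Lemma~2.1]{aHLRS2}: commuting matrices preserve each other's eigenspaces.

\begin{prop}\label{evector}
Suppose that $\Lambda$ is a finite $k$-graph, and that $D\in\Cc$ is hereditary with $\rho(A_{D,i})=\rho(A_i)>0$ for all $i$. Suppose that there exists $j$ such that $A_{D,j}$ is irreducible and $\rho(A_{C,j})<\rho(A_j)$ for all $C\in\Cc\backslash\{D\}$. Let $x$ be the Perron--Frobenius eigenvector of $A_{D,j}$ with $\|x\|_1=1$, and set
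\[
y=\big(\rho(A_j)1-E_j\big)^{-1}B_jx\quad\text{and}\quad z=(y,x).
\]
Then $z\geq0$, every vector fixed by $M_j$ is a multiple of $z$, and $M_iz=z$ for all $i$.
\end{prop}

\begin{proof}
By \eqref{radius} we have $\rho(E_j)<\rho(A_j)$, so $y$ is well defined and
\begin{equation}\label{series}
y=\sum_{l=0}^\infty\rho(A_j)^{-l-1}E_j^lB_jx\geq0.
\end{equation}
A vector $(y',x')$ is fixed by $M_j$ if and only if $A_{D,j}x'=\rho(A_j)x'$ and $(\rho(A_j)1-E_j)y'=B_jx'$, that is, if and only if it is a multiple of $z$. Since $A_i$ commutes with $M_j$, it follows that $A_iz=\kappa_iz$ for a scalar $\kappa_i$, and then $A_{D,i}x=\kappa_ix$. An eigenvalue of a nonnegative matrix with a strictly positive eigenvector is the spectral radius, so $\kappa_i=\rho(A_{D,i})=\rho(A_i)$.
\end{proof}

In particular, $x$ is a common eigenvector of the $A_{D,i}$. The series \eqref{series} shows that $y_v=0$ when $v\Lambda D=\emptyset$, and that deleting such vertices does not change the other coordinates. So $z$ is the vector of \cite[Proposition~6.1]{aHKR}.

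\begin{thm}\label{main}
Suppose that $\Lambda$, $D$ and $z$ are as in Proposition~\ref{evector}, and that the numbers $r_i=\ln\rho(A_i)$ are rationally independent. Write $b=\|z\|_1$.
\begin{enumerate}
\item[(a)] There is a KMS$_1$ state $\psi$ of $(\TC^*(\Lambda),\alpha^r)$ such that
\[
\psi(t_\mu t_\nu^*)=\delta_{\mu,\nu}\Big(\prod_{i=1}^k\rho(A_i)^{-d(\mu)_i}\Big)b^{-1}z_{s(\mu)}\quad\text{for $\mu,\nu\in\Lambda$.}
\]
\item[(b)] Every KMS$_1$ state $\theta$ of $(\TC^*(\Lambda),\alpha^r)$ is either $\psi$ or has the form
\[
\theta=a\psi+(1-a)\,\phi\circ q_D
\]
for some $a\in[0,1)$ and some KMS$_1$ state $\phi$ of $(\TC^*(\Lambda\backslash D),\alpha^r)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Proposition~\ref{transfer}(b) gives a harmonic state $\psi$ with $m^\psi=b^{-1}z$. It is a KMS$_1$ state by Proposition~\ref{transfer}(a), and Lemma~\ref{standard}(a) gives the formula.

(b) Let $\theta_\infty\leq\theta$ be the harmonic functional of Proposition~\ref{transfer}(c), and put $a=\theta_\infty(1)\in[0,1]$. By \eqref{onvectors} the vector $m^{\theta_\infty}$ is fixed by $M_j$, so it is a multiple of $z$, namely $ab^{-1}z$. Thus the KMS functionals $\theta_\infty$ and $a\psi$ have the same vector, and are equal by Lemma~\ref{standard}(a). Hence $\theta-a\psi=\theta-\theta_\infty$ is positive, and is a KMS functional of norm $1-a$. If $a=1$, then $\theta=\psi$.

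Suppose that $a<1$. By Lemma~\ref{critical}, $m^\theta|_D$ is fixed by $M_{D,j}$. It is therefore a multiple of $x$, and so is fixed by every $M_{D,i}$. Now \eqref{onvectors} and \eqref{block} give
\[
m^{\theta_\infty}|_D=\lim_n\,(M^nm^\theta)|_D=m^\theta|_D.
\]
So $\theta-a\psi$ vanishes on $\{q_v:v\in D\}$, and applying Lemma~\ref{standard}(b) to the state $(1-a)^{-1}(\theta-a\psi)$ gives $\phi$.
\end{proof}

\begin{rmk}
Theorem~6.5 of \cite{aHKR} is the special case of Theorem~\ref{main} in which $\Lambda$ has no sources or sinks, $D$ is not forwards hereditary, and the conditions on $j$ in Proposition~\ref{evector} hold for every $j$. Strict domination in every colour is needed in the original argument to invert the matrices $1-\rho(A_i)^{-1}E_i$ (see \cite[Remark~6.7]{aHKR}), whereas here one colour is enough.
\end{rmk}

\begin{rmk}
The decomposition in (b) is unique, since $\theta(q_v)=ab^{-1}x_v$ for $v\in D$ and $q_D$ is surjective. Rational independence entered only through Lemma~\ref{standard}(a). Without it, the same proof shows that every KMS$_1$ state is a convex combination of a harmonic state with vector $b^{-1}z$ and a state lifted from a KMS$_1$ state of $\TC^*(\Lambda\backslash D)$.
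\end{rmk}

\end{document}
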